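\documentclass{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{defin}[theor]{Definition}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\C{\mathbb C}
\def\mP{\mathbb P}
\def\adeg{\widehat{\deg}\,}\def\ah{\widehat h}
\def\ov#1{\overline{#1}}\def\db{\overline\partial}

\title{Morse inequalities in Arakelov geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We establish arithmetic Morse inequalities in all cohomological degrees. They bound separately the torsion, the regulators and the small eigenvalues which enter the arithmetic Riemann-Roch formula for the powers of an arbitrary hermitian line bundle.
\end{abstract}
\noindent{\bf Mathematics Subject Classification}: 14G40, 32L10, 58J52

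\section{Introduction}

Let $M$ be a complex projective manifold of dimension $n$ and let $L=A\otimes B^{-1}$, where $A$ and $B$ are nef line bundles. The Riemann-Roch theorem computes the alternating sum of the numbers $h^j(M,L^m)$. The algebraic form \cite{An} of Demailly's Morse inequalities \cite{De} estimates each partial sum:
$$
\sum_{j=0}^q(-1)^{q-j}h^j(M,L^m)\leq\frac{m^n}{n!}\sum_{j=0}^q(-1)^{q-j}\binom nj A^{n-j}B^j+o(m^n).
$$
This gives access to individual cohomology groups when no vanishing theorem applies.

In Arakelov geometry, $M$ is replaced by a projective scheme $X$ of dimension $d$, flat over $\Z$, and $L$ carries a hermitian metric. The arithmetic Riemann-Roch theorem (\cite{GS}, \cite{GRS}) again computes an alternating sum. Its terms are of three kinds: the orders of the torsion subgroups of the $H^j(X,L^m)$, the covolumes of these groups (the regulators), and the determinants of the Dolbeault Laplacians. Without positivity, they may compensate one another, and the theorem bounds none of them.

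We group these terms into non-negative numbers $\ah^0,\dots,\ah^d$ and show that
$$
\sum_{j=0}^q(-1)^{q-j}\,\ah^j(X,\ov L^m)\leq\frac{m^d}{d!}\sum_{j=0}^q(-1)^{q-j}\binom dj \ov A^{d-j}\ov B^j+o(m^d)
\eqno{\rm (AM)}
$$
whenever $\ov L=\ov A\otimes\ov B^{-1}$ with $\ov A$ and $\ov B$ nef in the arithmetic sense. Every hermitian line bundle can be written in this way. See Theorem \ref{main} for the precise statement. In particular,
$$
\log\#H^q(X,L^m)_{\rm tors}\leq\binom dq\ov A^{d-q}\ov B^q\,\frac{m^d}{d!}+o(m^d).
$$
We also obtain a Liouville inequality for the Dolbeault Laplacian of a line bundle defined over $\ov\Q$, and upper and lower bounds for its analytic torsion.

The proof replaces the Dolbeault complex by a complex of lattices of finite rank. For such a complex, the left side of (AM) is given by a variational formula, and this formula makes it subadditive in exact sequences, with no error term. We then argue by induction on the dimension.

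Earlier work concerns positive line bundles or global sections. For ample $\ov L$, the inequalities (AM) amount to the arithmetic Hilbert-Samuel theorem, proved by Gillet and Soul\'e \cite{GS} with the help of \cite{BV}; see also \cite{Zh} and \cite{AB}. The closest result is Yuan's arithmetic version of Siu's inequality \cite[Th. 2.2]{Yu}, which is a lower bound for the arithmetic degree of $H^0(X,L^m)$. The case $q=1$ of (AM) strengthens it by the terms coming from $H^1$ and from the spectrum. We know of no published version for $q\geq2$.

Several ideas are borrowed. The pattern of the induction is that of Angelini \cite{An}. The use of a section with small logarithmic integral, together with Jensen's inequality, is Yuan's. Lemma \ref{homot} is an argument of Gromov and Shubin \cite{GrS}. The invariant $\deg_+$ is Chen's positive degree \cite{Ch}. The principle that integrality controls small eigenvalues is familiar from L\"uck's work \cite{Lu}.

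Our result falls well short of the main positivity problem of the theory, the Hodge index conjecture in higher codimension \cite{GS2}, on which it gives no information. We also do not prove that $\ah^q(X,\ov L^m)/m^d$ converges.

Section 2 defines the numbers $\ah^q$. Section 3 contains the theorem, its consequences and some examples. The proof occupies Section 4.

\section{Arithmetic Betti numbers}

A {\it hermitian module} is a finitely generated abelian group $H$ with a euclidean norm on $H_\R$. Subgroups and quotients receive the induced norms. Put
$$
\adeg H=\log\#H_{\rm tors}-\log{\rm covol}(H/H_{\rm tors}).
$$
This degree is additive in exact sequences. Put also
$$
\deg_+H=\max_{F\subseteq H}\adeg F,\qquad \deg_-H=\deg_+H-\adeg H.
$$
Both numbers are non-negative, and $\deg_+H\geq\log\#H_{\rm tors}$. If $H$ is generated by elements of norm at most $1$, then its quotients have non-negative degree by Hadamard's inequality, so that $\deg_-H=0$.

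The induction will involve schemes with vertical components. We say that a projective $\Z$-scheme $Y$ is {\it of type $d$} if $\dim Y\leq d$ and $Y_\Q$ is either empty or smooth of pure dimension $n=d-1$. We fix a K\"ahler metric on $Y(\C)$. All metrics are smooth and invariant under complex conjugation. If $n=0$, integrals are taken for the counting measure.

The word {\it complex} will refer to one of the following two objects.
\begin{description}
\item[(a)] A bounded complex $C$ of hermitian modules. It is called {\it contracting} if its differentials have norm at most $1$.
\item[(b)] The Dolbeault complex $\Omega^\bullet(\ov F)$ of smooth conjugation invariant forms with values in a hermitian line bundle $\ov F$ on $Y$, with its $L^2$-norm, together with the groups $H^q=H^q(Y,F)$.
\end{description}
In both cases, $H^q$ is a hermitian module for the norm of harmonic representatives. The {\it singular values in degree $q$} are the square roots $\sigma_1\leq\sigma_2\leq\dots$ of the non-zero eigenvalues of ${\rm d}^*{\rm d}$ in degree $q$, where ${\rm d}$ is the differential. Put
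$$
e^q=\sum_i\log^+(1/\sigma_i).
$$
This finite sum is the archimedean counterpart of $\log\#H^{q+1}_{\rm tors}$.

\begin{defin}
The arithmetic Betti numbers and the truncated Euler characteristics of a complex are
$$
\ah^q=\deg_+H^q+\deg_-H^{q-1}+e^{q-1},\qquad \chi_q=\sum_{j\leq q}(-1)^{q-j}\,\ah^j.
$$
\end{defin}

In case (b) we write $\ah^q(Y,\ov F)$ and $\chi_q(Y,\ov F)$. The definition imitates the Leray spectral sequence of a variety fibred over a curve. It gives
\begin{equation}\label{chi}
\chi_q=\deg_+H^q+\sum_{j<q}(-1)^{q-j}(\adeg H^j-e^j).
\end{equation}

We write $\ov L_1\cdots\ov L_d[Y]$ for the arithmetic intersection number of hermitian line bundles on the $d$-dimensional part of the cycle of $Y$ (see \cite{BGS}), and often omit $[Y]$. If $d=0$, this number is $\log\#H^0(Y,{\cal O}_Y)$. If a section $s$ of $L_d$ defines a Cartier divisor $D$, then
\begin{equation}\label{ind}
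\ov L_1\cdots\ov L_{d-1}[D]=\ov L_1\cdots\ov L_d[Y]+\int_{Y(\C)}\log\|s\|\,c_1(\ov L_1)\cdots c_1(\ov L_{d-1}).
\end{equation}

A hermitian line bundle $\ov A$ is {\it ample} if $A$ is ample, $c_1(\ov A)>0$, and $H^0(Y,A^k)$ is generated by sections of sup-norm $<1$ for $k\gg0$. This property passes to closed subschemes. By finite generation of the module of sections, it implies the following: for each hermitian line bundle $\ov E$, there is $\gamma>0$ such that $H^0(Y,E\otimes A^k)$ is generated by sections of sup-norm at most $e^{-\gamma k}$ for $k\gg0$.

We call $\ov A$ {\it nef} if $c_1(\ov A)\geq0$ and if $\ov A$ has non-negative degree on every integral curve, vertical or horizontal. On an integral flat scheme, the product of a nef bundle and an ample bundle is ample. This follows from Zhang's Nakai-Moishezon theorem (\cite[Th. 4.2]{Zh}, \cite[sec. 2]{Mo}). Every hermitian line bundle is the quotient of two ample ones.

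\section{The statement}

Let $X$ be an integral scheme of dimension $d$, projective and flat over $\Z$, with smooth generic fibre. Let $\ov A$ and $\ov B$ be nef hermitian line bundles on $X$. Put $\ov L=\ov A\otimes\ov B^{-1}$ and
$$
\beta_j=\frac{\ov A^{d-j}\ov B^j}{(d-j)!\,j!}\quad(0\leq j\leq d),\qquad\beta_j=0\quad\hbox{otherwise}.
$$

\begin{theor}[arithmetic Morse inequalities]\label{main}
For every $q\geq0$,
$$
\chi_q(X,\ov L^m)\leq m^d\sum_{j=0}^q(-1)^{q-j}\beta_j+o(m^d).
$$
\end{theor}

\begin{cor}\label{weak}
For every $q\geq 0$,
$$
(\beta_q-\beta_{q-1}-\beta_{q+1})m^d-o(m^d)\leq\ah^q(X,\ov L^m)\leq\beta_qm^d+o(m^d).
$$
In particular $\log\#H^q(X,L^m)_{\rm tors}+e^{q-1}\leq\beta_qm^d+o(m^d)$. Moreover,
\begin{equation}\label{rr}
\sum_q(-1)^q\,\ah^q(X,\ov L^m)=\frac{m^d}{d!}\,\widehat c_1(\ov L)^d+o(m^d).
\end{equation}
\end{cor}
\begin{proof}
We have $\ah^q=\chi_q+\chi_{q-1}$ and $-\ah^q\leq\chi_{q+1}+\chi_{q-2}$. For (\ref{rr}), note that $\chi_{d+1}=-\chi_d$ and apply the theorem with $q=d$ and $q=d+1$.
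\end{proof}

\begin{cor}[Liouville inequality]\label{liou}
Let $M$ be a complex projective manifold of dimension $n$ and $L$ a line bundle on $M$, both defined over $\ov\Q$. Choose any K\"ahler metric on $M$ and any hermitian metric on $L$. There is a constant $c$ such that, for all $m\geq1$, the product of the eigenvalues in $(0,1)$ of the Dolbeault Laplacian of $L^m$ is at least $\exp(-cm^{n+1})$.
\end{cor}
\begin{proof}
Choose a flat projective model of $(M,L)$ over the integers of a totally imaginary number field. Then $M$ is a component of its complex points, distinct from its conjugate, so the metrics extend to conjugation invariant ones. Apply Corollary \ref{weak}.
\end{proof}

Suppose that $X$ is regular. Let $\tau_m$ be the analytic torsion of $\ov L^m$, normalised so that $\sum_q(-1)^q\adeg H^q(X,L^m)+\tau_m$ is the arithmetic degree of the determinant of cohomology for the Quillen metric.

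\begin{cor}
We have $\tau_m=\sum_{q\geq1}(-1)^qe^{q-1}+o(m^d)$, and therefore
$$
-\sum_{q\ {\rm odd}}\beta_q\leq\liminf\frac{\tau_m}{m^d}\leq\limsup\frac{\tau_m}{m^d}\leq\sum_{q\geq2\ {\rm even}}\beta_q.
$$
\end{cor}
\begin{proof}
By the arithmetic Riemann-Roch theorem (\cite[Th. 7]{GS}, \cite[Th. 3.2]{GRS}), the Quillen degree is a polynomial in $m$ whose term of degree $d$ is $m^d\,\widehat c_1(\ov L)^d/d!$ and which has no higher terms. The left side of (\ref{rr}) equals $\sum_q(-1)^q(\adeg H^q-e^q)$. Subtract, and use Corollary \ref{weak}.
\end{proof}

Three examples show the limits of these statements.

(i) The constant in the upper bound is optimal. For $1\leq q\leq d$, let $X=\mP^{d-q}_\Z\times\mP^{q-1}_\Z$. Let $\ov A$ and $\ov B$ be the two hyperplane bundles with their Fubini-Study metrics, and multiply the norm of $\ov B$ by $e^{-t}$. As $t\to\infty$, the number $\beta_q$ tends to infinity, while $\beta_{q-1}$ is constant and $\beta_{q+1}=0$. The ratio of the two bounds in Corollary \ref{weak} thus tends to $1$.

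(ii) Torsion of order $m^d$ occurs even with good reduction. Let $E$ be an elliptic curve over a ring of integers, let $x$ be a section of infinite order and let $P$ be the associated rigidified line bundle of degree $0$. For $X=\mP({\cal O}\oplus P)$, we have $d=3$ and $H^1(X,{\cal O}(m))=\bigoplus_{j=0}^mH^1(E,P^j)$. For $j>0$, $\log\#H^1(E,P^j)$ is the intersection number of $jx$ with the zero section at the finite places. By Siegel's theorem, it is asymptotic to a positive multiple of $j^2$.

(iii) Corollary \ref{liou} fails over $\C$. For a flat unitary line bundle $L$ of infinite order on a complex elliptic curve, the first eigenvalue of $L^m$ is proportional to the square of the distance from $L^m$ to the origin of ${\rm Pic}^0$. For suitable $L$, this distance decreases as fast as one likes along a subsequence.

\section{The proof}

The first subsection is linear algebra. In the second, we construct sections of an ample bundle with controlled norms and use them to replace the Dolbeault complex by a contracting complex of finite rank. The third contains the induction.

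The induction has about $m$ steps, so each step may cost only $o(m^{d-1})$. The modules involved have rank about $m^{d-1}$, so that comparing their norms up to a constant factor would already cost too much. This is why the inequalities of Lemma \ref{sub} must be exact.

\subsection{Properties of the truncated Euler characteristics}

Write $B^q\subseteq Z^q\subseteq C^q$ for the boundaries and cycles of a complex of hermitian modules.

\begin{lemma}\label{var}
If $C$ is contracting, then
$$
\chi_q(C)=\mu_q(C)+\sum_{j<q}(-1)^{q-j}\adeg C^j,\qquad\hbox{where}\quad\mu_q(C)=\max_{B^q\subseteq F\subseteq Z^q}\adeg F.
$$
\end{lemma}
\begin{proof}
All singular values are at most $1$, so $\adeg B^{j+1}=\adeg(C^j/Z^j)+e^j$. Hence
$$
\adeg H^j-e^j=\adeg C^j-\adeg B^j-\adeg B^{j+1}.
$$
Substitute this in (\ref{chi}). The terms $\adeg B^j$ telescope to $\adeg B^q$, and $\adeg B^q+\deg_+H^q=\mu_q(C)$.
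\end{proof}

\begin{lemma}\label{sub}
{\rm (i)} Let $C$ be contracting and let $0\to C'\to C\to C''\to0$ be an exact sequence of complexes, where $C'$ and $C''$ carry the induced norms. Then
$$
\chi_q(C')\leq\chi_q(C)+\chi_{q-1}(C'').
$$
{\rm (ii)} Let $C_1$ and $C_2$ be contracting complexes with the same underlying complex of groups, and suppose that $\|\cdot\|_1\leq\|\cdot\|_2$. Then
$$
|\chi_q(C_1)-\chi_q(C_2)|\leq\sum_j(\adeg C_1^j-\adeg C_2^j).
$$
\end{lemma}
\begin{proof}
(i) The complexes $C'$ and $C''$ are contracting. By Lemma \ref{var} and the additivity of the degree, we must show that
\begin{equation}\label{mu}
\mu_q(C')+\adeg C''^{\,q-1}\leq\mu_q(C)+\mu_{q-1}(C'').
\end{equation}
Let $F'\subseteq C'^{\,q}$ realise $\mu_q(C')$ and let $G={\rm d}^{-1}(F')\subseteq C^{q-1}$. This group contains $C'^{\,q-1}$ and $B^{q-1}$. Hence $F''=G/C'^{\,q-1}$ lies between the boundaries and the cycles of $C''$. The group $F=F'+B^q$ lies between $B^q$ and $Z^q$. The differential induces an isomorphism of groups
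$$
C''^{\,q-1}/F''=C^{q-1}/G\longrightarrow F/F'
$$
of norm at most $1$. Therefore $\adeg C''^{\,q-1}-\adeg F''\leq\adeg F-\adeg F'$, which gives (\ref{mu}).

(ii) Passing from $\|\cdot\|_2$ to $\|\cdot\|_1$ increases the degree of each subgroup $F\subseteq C^q$ and that of $C^q/F$. The first increase is therefore at most $\adeg C_1^q-\adeg C_2^q$. Apply Lemma \ref{var}.
\end{proof}

We define the {\it size} of a complex as the total rank of its cohomology plus the total number of its singular values smaller than $1$. Two complexes are {\it $R$-equivalent} ($R\geq1$) if the underlying real complexes are related by a homotopy equivalence with two properties: the two chain maps and the two homotopies have norm at most $R$, and the map on cohomology comes from isomorphisms of the groups $H^q$.

\begin{lemma}\label{homot}
For two $R$-equivalent complexes of size at most $\nu$, the numbers $\chi_q$ differ by at most $2\nu\log(2R^2)$.
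\end{lemma}
\begin{proof}
Call the real complexes $\Omega$ and $\Omega'$, and let $f,g$ be the chain maps, with $gf-1={\rm d}h+h{\rm d}$. The two norms on $H^j$ differ by a factor of at most $R$. So $\adeg H^j$ and $\deg_+H^j$ change by at most ${\rm rk}(H^j)\log R$.

Let $x\in\Omega^j/\ker{\rm d}$ satisfy $\|{\rm d}x\|\leq\sigma\|x\|$ with $\sigma\leq1/(2R)$. For the quotient norms, we have $\|x\|\leq R\|fx\|+R\|{\rm d}x\|$. Thus $\|x\|\leq2R\|fx\|$ and $\|{\rm d}fx\|\leq2R^2\sigma\|fx\|$. By the min-max principle, $\sigma_i'\leq2R^2\sigma_i$ whenever $\sigma_i\leq1/(2R)$. In all cases,
$$
\log^+(1/\sigma_i)\leq\log^+(1/\sigma_i')+\log(2R^2),
$$
where a missing singular value counts as $\infty$. Sum over the $\sigma_i<1$, exchange the roles of the two complexes, and use (\ref{chi}).
\end{proof}

\subsection{Finite models for the Dolbeault complex}

Let $Y$ be of type $d\geq1$ and put $n=d-1$. Fix ample hermitian line bundles $\ov A,\ov B$ and an arbitrary hermitian line bundle $\ov E$ on $Y$. We use four standard facts about the bundles $\ov F=\ov E\otimes\ov A^a\otimes\ov B^b$, where $|a|$ and $|b|$ are bounded by a fixed multiple of $m$. The constants are uniform in $a$ and $b$.
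\begin{description}
\item[(F1)] The Dolbeault complex of $\ov F$ has size $O(m^n)$. Indeed, its Laplacian $\Box$ satisfies $2\Box=\nabla^*\nabla+O(m)$, so Kato's inequality \cite{HSU} gives ${\rm Tr}\,e^{-\Box/m}=O(m^n)$.
\item[(F2)] A holomorphic section $u$ of $L^2$-norm $1$ satisfies $\|u\|^2=O(m^n)$ and $\|\nabla u\|^2=O(m^{n+1})$ at every point. This follows from the Cauchy estimates on balls of radius $m^{-1/2}$. In particular, $\sum_i\|u_i\|^2=O(m^n)$ for an orthonormal basis $(u_i)$.
\item[(F3)] If $a,b\geq0$ and $a+b$ is large, then $H^q(Y,F)=0$ for $q>0$, and the non-zero eigenvalues of $\Box$ are at least $1$. These are Serre's theorem on $\mP(A\oplus B)$ and the Bochner-Kodaira inequality.
\item[(F4)] Fix a smooth hypersurface in $Y(\C)$. If $a,b\geq0$ and $a+b$ is large, every holomorphic section of $F$ on it extends to $Y(\C)$ with its $L^2$-norm multiplied by at most a constant. This is the Ohsawa-Takegoshi theorem \cite{Ma}.
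\end{description}

\begin{lemma}\label{sect}
{\rm (i)} There is an integer $N$ with the following property. For every $\epsilon>0$, there exist $k\geq1$ and sections $t_1,\dots,t_N\in H^0(Y,B^k)$, with no common zero on $Y$, such that $e^{-\epsilon k}\leq\max_i\|t_i\|<1$ on $Y(\C)$.

{\rm (ii)} For every $\eta>0$, there exist $r\geq1$ and $s\in H^0(Y,B^r)$, defining a Cartier divisor of type $d-1$, such that $\|s\|\leq1$ and $-\int_{Y(\C)}\log\|s\|\leq\eta r$.
\end{lemma}

It will be important that $N$ does not depend on $\epsilon$.

\begin{proof}
Let $u$ be a standard Gaussian vector of the euclidean space $H^0(Y,B^k)_\R$, whose dimension is $O(k^n)$. By (F2), there is $c$ such that $\|u\|+\|\nabla u\|\leq k^c$ everywhere, with probability tending to $1$ as $k\to\infty$.

The variance of $u(x)$ is the value at $x$ of the Bergman function $\sum_i\|u_i\|^2$. For large $k$ this function is at least $1$: it equals $1$ if $n=0$, and it grows uniformly like $k^n$ otherwise \cite{Bo}. One of the two real coordinates of $u(x)$ thus has variance at least $1/2$, whence
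\begin{equation}\label{prob}
{\rm Prob}(\|u(x)\|\leq\delta)\leq2\delta.
\end{equation}
By ampleness, $H^0(Y,B^k)_\R$ has a basis of integral sections of sup-norm at most $e^{-\gamma k}$. So any real section lies within $O(k^ne^{-\gamma k})$ of an integral one.

(i) Take $2n+1$ independent copies of $u$ and put $\delta=k^{-2nc-1}$. Choose a net of mesh $\delta k^{-c}$ in $Y(\C)$ with $O((k^c/\delta)^{2n})$ points. By (\ref{prob}), the probability that all the copies have norm at most $2\delta$ at some point of the net is $O(1/k)$. We may therefore choose them so that the maximum of their norms lies between $\delta$ and $k^c$ everywhere. Divide them by $2k^c$ and approximate them by integral sections. For large $k$, the resulting sections satisfy the required inequalities.

To remove common zeros in the finite fibres, fix once and for all sections $v_1,\dots,v_{N_0}$ of sup-norm $<1$ which generate some power $B^{k_0}$. Take $k$ divisible by $k_0$ and add the sections $v_j^{k/k_0}$. Then $N=2n+1+N_0$.

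(ii) By (\ref{prob}), we can choose $u$ with $\|u\|\leq k^c$ such that the set where $\|u\|\leq1/k$ has measure $O(1/k)$. Choose a closed point in the closure of each associated point of $Y$, and let $p$ be the product of their residue characteristics. For large $k$, some $s_0\in H^0(Y,B^k)$ vanishes at none of these points. Every element of the coset $s_0+pH^0(Y,B^k)$ then defines a Cartier divisor.

The sections which are not transversal to the zero section over $\C$ lie in the discriminant hypersurface. Its degree is the top Chern number of the bundle of $1$-jets of $B^k$, which is $O(k^n)$. A non-zero polynomial of degree $\Delta$ does not vanish identically on a grid with $\Delta+1$ points on each side. Hence the coset contains a transversal section $s_k$ at distance at most $k^{O(1)}e^{-\gamma k}$ from $u/(2k^c)$.

For large $k$, the functions $k^{-1}\log\|s_k\|$ are non-positive and $c_1(\ov B)$-plurisubharmonic, and they tend to $0$ in measure. By the compactness property of such functions, they tend to $0$ in $L^1$. Take $r=k$ large and $s=s_k$.
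\end{proof}

Fix $\epsilon>0$ and sections $t_i$ as in Lemma \ref{sect} (i). Put $\ell=k\lceil2m/k\rceil$ and let $\theta=(t_1^{\ell/k},\dots,t_N^{\ell/k})$, a section of $B^\ell\otimes\Z^N$. For large $m$, we have $2m\leq\ell\leq3m$ and
\begin{equation}\label{theta}
e^{-3\epsilon m}\leq\|\theta\|\leq1,\qquad\|\nabla\theta\|\leq e^{\epsilon m}.
\end{equation}
For $0\leq a,b\leq m$, put
$$
\ov F_{a,b}=\ov E\otimes\ov A^a\otimes\ov B^{-b},\qquad\ov K^i=\ov F_{a,b}\otimes\ov B^{i\ell}\otimes\Lambda^i\Z^N\quad(0\leq i\leq N).
$$
The Koszul complex $K^\bullet$, with differential $\delta=\theta\wedge\cdot$, is exact. By (F3), the $K^i$ with $i\geq1$ have no higher cohomology when $m$ is large. Hence the complex
$$
C_{a,b}(Y)=\big[H^0(Y,K^1)\to\dots\to H^0(Y,K^N)\big],
$$
placed in degrees $0,\dots,N-1$, computes $H^\bullet(Y,F_{a,b})$. We give it the $L^2$-norms. It is contracting because $\|\theta\|\leq1$.

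\begin{prop}\label{model}
There is a constant $c_Y$, independent of $\epsilon$ and of the $t_i$, such that for all large $m$ and all $0\leq a,b\leq m$,
$$
|\chi_q(C_{a,b}(Y))-\chi_q(Y,\ov F_{a,b})|\leq c_Y\,\epsilon\,m^d.
$$
\end{prop}
\begin{proof}
By (F1) and (F2), both complexes have size $O(m^n)$, with a constant which depends on $N$ but not on the $t_i$. By Lemma \ref{homot}, it suffices to show that they are $e^{c\epsilon m}$-equivalent for large $m$, with $c$ depending only on $n$ and $N$.

Let $T$ be the total complex of $\Omega^\bullet(\ov K^\bullet)$, with differential $\partial=\db+\delta$ and the usual signs. Let $T'$ be the subcomplex formed by the terms with $i\geq1$. We compare both complexes with $T'[1]$.

Put $\kappa=\delta^*/\|\theta\|^2$, so that $\delta\kappa+\kappa\delta=1$. Then $\partial\kappa+\kappa\partial=1+\rho$, where $\rho=\db\kappa+\kappa\db$ is an operator of order zero. It commutes with $\partial$ and raises the degree of forms, so that $\rho^{n+1}=0$. Thus $\kappa(1+\rho)^{-1}$ is a homotopy from the identity of $T$ to zero. By (\ref{theta}), its norm is at most $e^{c\epsilon m}$. Up to a shift, $T$ is the cone of
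$$
\delta:\Omega^\bullet(\ov F_{a,b})\to T'[1].
$$
The components of this homotopy therefore provide a homotopy inverse of $\delta$ and the two homotopies, with the same bound.

On $T'$, let $\Pi$ be the orthogonal projection onto the holomorphic sections, let $\iota$ be their inclusion, and let $G=\db^*\Box^{-1}$. By (F3), we have $\|G\|\leq1$ and $\db G+G\db=1-\iota\Pi$. The operator $\delta G$ is nilpotent and $G\delta\iota=0$. Put
$$
\Pi'=\Pi(1+\delta G)^{-1},\qquad G'=G(1+\delta G)^{-1}.
$$
The homological perturbation lemma shows that $\Pi'$ is a chain map, that $\Pi'\iota=1$, and that $\partial G'+G'\partial=1-\iota\Pi'$. These operators have norm at most $N$. So $\iota:C_{a,b}(Y)_\R\to T'[1]$ is a homotopy equivalence with bounded norms.

Up to sign, the composite equivalence induces the isomorphism on cohomology given by the acyclic resolution $K^{\geq1}$ of $F_{a,b}$. This isomorphism is defined over $\Z$.
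\end{proof}

\subsection{The general case}

We keep the ample bundles $\ov A,\ov B$ and the bundle $\ov E$, and we now allow $d=0$. Put
$$
P_q^Y(a,b)=\sum_{j=0}^{\min(q,d)}(-1)^{q-j}\frac{a^{d-j}b^j}{(d-j)!\,j!}\,\ov A^{d-j}\ov B^j[Y],\qquad P^Y_{-1}=0.
$$

\begin{lemma}\label{hs}
If $d\geq1$ and $b$ is fixed, then $\chi_q(Y,\ov F_{a,b})=P^Y_q(a,b)+o(a^d)$ as $a\to\infty$.
\end{lemma}
\begin{proof}
For large $a$, the higher cohomology and the numbers $e^j$ vanish by (F3), and $\deg_-H^0=0$ by ampleness. Hence $\chi_q=(-1)^q\adeg H^0(Y,F_{a,b})$ for $q\geq0$. It remains to see that
$$
\adeg H^0(Y,F_{a,b})=\ov A^d[Y]\,a^d/d!+o(a^d).
$$
If $Y$ is integral and flat, this is the arithmetic Hilbert-Samuel theorem (\cite[Th. 8]{GS}, \cite[Th. 1.4]{Zh}). In general, let $Y_i$ be the reduced horizontal components of $Y$. The map ${\cal O}_Y\to\bigoplus{\cal O}_{Y_i}$ is an isomorphism over $\Q$. Its cokernel is supported in dimension less than $d$, and the $d$-cycle of its kernel is the vertical part of the $d$-cycle of $Y$. The formula follows from the usual Hilbert polynomials of these two sheaves.
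\end{proof}

\begin{prop}\label{ample}
For every $Y$ of type $d$ and every $q\geq0$, we have
$$
\chi_q(Y,\ov F_{a,b})\leq P_q^Y(a,b)+o(m^d),
$$
uniformly for $0\leq a,b\leq m$.
\end{prop}
\begin{proof}
If $d=0$, both $\chi_q$ and $P_q^Y$ equal $(-1)^q\log\#H^0(Y,{\cal O}_Y)$. Let $d\geq1$ and assume the result for schemes of type $d-1$.

We make our choices in the following order. Take $N$ as in Lemma \ref{sect} (i). Given $\eta>0$, take $r$ and $s$ as in Lemma \ref{sect} (ii), and let $D$ be the divisor of $s$, with the induced metrics. Given $\epsilon>0$, take the sections $t_i$. Finally let $m$ be large. Constants called $c$ are independent of $\eta,s,\epsilon,t_i$ and $m$.

The restrictions of the $t_i$ define complexes $C_{a,b}(D)$. Proposition \ref{model} applies to them with a constant $c_D$; if $D(\C)$ is empty, the two numbers compared there are equal. For $b+r\leq m$, multiplication by $s$ and (F3) give an exact sequence
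$$
0\to C_{a,b+r}(Y)\to C_{a,b}(Y)\to C_{a,b}(D)\to0.
$$
Let $C'$ and $C''$ be the outer terms with the norms induced by the middle one. By Lemma \ref{sub} (i),
\begin{equation}\label{s1}
\chi_q(C')\leq\chi_q(C_{a,b}(Y))+\chi_{q-1}(C'').
\end{equation}

On $C'$, the norm of $u$ is $\|su\|_{L^2}\leq\|u\|_{L^2}$. In each degree, choose an $L^2$-orthonormal basis $(u_i)$ such that the $su_i$ are orthogonal. The change of norm increases the arithmetic degree by
$$
-\frac12\sum_i\log\int\|s\|^2\|u_i\|^2\leq-\int\log\|s\|\,\sum_i\|u_i\|^2\leq c\,\eta r\,m^{d-1}.
$$
Here we used Jensen's inequality and (F2). Lemma \ref{sub} (ii) now gives
\begin{equation}\label{s2}
|\chi_q(C')-\chi_q(C_{a,b+r}(Y))|\leq c\,\eta r\,m^{d-1}.
\end{equation}

By (F2) and (F4), the norms of $C''$ and of $C_{a,b}(D)$ differ by a factor $m^{O(1)}$. These complexes have rank $O(m^{d-2})$. By Lemma \ref{homot}, their truncated Euler characteristics differ by $o(m^{d-1})$. Proposition \ref{model} and the induction hypothesis thus give
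\begin{equation}\label{s3}
\chi_{q-1}(C'')\leq P^D_{q-1}(a,b)+(c_D\,\epsilon+o(1))\,m^{d-1}.
\end{equation}
For $q=0$, this holds because $\chi_{-1}=0$.

Finally, (\ref{ind}) shows that $\ov A^{d-1-j}\ov B^j[D]$ and $r\,\ov A^{d-1-j}\ov B^{j+1}[Y]$ differ by at most $c\,\eta r$. So $P^D_{q-1}$ and $r\,\partial P^Y_q/\partial b$ differ by at most $c\,\eta r\,m^{d-1}$, and
\begin{equation}\label{s4}
P^D_{q-1}(a,b)\leq P^Y_q(a,b+r)-P^Y_q(a,b)+(c\,\eta r+o(1))\,m^{d-1}.
\end{equation}

Put $\Delta(a,b)=\chi_q(C_{a,b}(Y))-P^Y_q(a,b)$. The inequalities (\ref{s1})--(\ref{s4}) combine to
$$
\Delta(a,b+r)\leq\Delta(a,b)+(c\,\eta r+c_D\,\epsilon+o(1))\,m^{d-1},
$$
uniformly in $a$ and $b$. Apply this at most $m/r$ times, starting from the remainder $b_0$ of $b$ modulo $r$. There are only $r$ possible remainders, so Lemma \ref{hs} and Proposition \ref{model} give $\Delta(a,b_0)\leq(c_Y\epsilon+o(1))m^d$, uniformly for $0\leq a\leq m$. One more application of Proposition \ref{model} yields
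$$
\limsup_{m\to\infty}\ \max_{0\leq a,b\leq m}\frac{\chi_q(Y,\ov F_{a,b})-P^Y_q(a,b)}{m^d}\leq c\,\eta+(2c_Y+c_D)\,\epsilon.
$$
The left side depends on none of our choices. Let $\epsilon$ tend to $0$, and then $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Now $\ov A$ and $\ov B$ are only nef. Choose an ample $\ov H$ on $X$ and an integer $k\geq1$. The bundles $\ov A_k=\ov A^{\otimes k}\otimes\ov H$ and $\ov B_k=\ov B^{\otimes k}\otimes\ov H$ are ample. If $m=ka+i$ with $0\leq i<k$, then
$$
\ov L^m=\ov L^i\otimes\ov A_k^a\otimes\ov B_k^{-a}.
$$
Proposition \ref{ample}, applied with $\ov E=\ov L^i$ for each $i$, gives
$$
\limsup_{m\to\infty}\frac{\chi_q(X,\ov L^m)}{m^d}\leq\frac1{k^d}\sum_{j=0}^{\min(q,d)}(-1)^{q-j}\frac{\ov A_k^{d-j}\ov B_k^j}{(d-j)!\,j!}.
$$
As $k\to\infty$, the right side tends to $\sum_{j\leq q}(-1)^{q-j}\beta_j$.
\end{proof}

\end{document}
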